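\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\var}{\operatorname{Var}}

\begin{document}

\title[Entropy decay for zero range processes]{Entropy decay for zero range processes with non--monotone, inhomogeneous rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the logarithmic Sobolev and modified logarithmic Sobolev constants of a zero range process on an arbitrary finite graph are at least $\delta e^{-CB}$ times those of the underlying random walk. Here $C$ is universal, and each single-site potential is assumed to differ, by a function of oscillation at most $B$, from one whose rate increments are at least $\delta$. The rates need not be monotone, Lipschitz or homogeneous. The bound is sharp for $B=0$, and the exponential dependence on $B$ cannot be avoided. For rates whose increments are bounded below we deduce a necessary and sufficient condition: a uniform spectral gap, uniform entropy decay and a uniformly positive diffusion coefficient are equivalent properties.
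\end{abstract}

\maketitle

\section{Introduction}

Three functional inequalities are commonly used to measure how fast a Markov chain forgets its initial state. Let $\cL$ generate an irreducible chain on a finite set, with invariant probability $\pi$, and put
\[
\cE(f,g):=-\pi[f\cL g],\qquad \ent_\pi(f):=\pi[f\log f]-\pi[f]\log\pi[f].
\]
The {\em modified logarithmic Sobolev inequality} ({\bf MLSI}), the {\em logarithmic Sobolev inequality} ({\bf LSI}) and the {\em Poincar\'e inequality} ({\bf PI}) require, respectively, that for all $f>0$
\[
\alpha\ent_\pi(f)\le\cE(f,\log f),\qquad
\beta\ent_\pi(f^2)\le\cE(f,f),\qquad
\gamma\var_\pi(f)\le\cE(f,f).
\]
We write $\alpha,\beta,\gamma$ for the largest admissible constants. The first is the exponential rate of decay of relative entropy, the second governs hypercontractivity, and the third is the spectral gap. For reversible chains $2\gamma\ge\alpha\ge4\beta$; see \cite{BT,DSC}.

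In a zero range process, a site $x$ holding $n$ particles expels one of them at rate $c_x(n)$, and that particle performs one step of a random walk $P$. One wants estimates that do not deteriorate with the number of particles or of sites. Two kinds of hypotheses have been used for this.

The first allows the rates to decrease over a bounded number of steps:
\begin{equation}\label{classical}
\sup_{x,n}|c_x(n+1)-c_x(n)|<\infty,\qquad
\inf_{x,n}\,[c_x(n+n_0)-c_x(n)]>0\quad\text{for some }n_0 .
\end{equation}
For homogeneous rates, $c_x\equiv c$, this gives ({\bf PI}) and ({\bf LSI}) with diffusive constants on lattice boxes \cite{LSV,DP}, and a uniform ({\bf MLSI}) on the complete graph \cite{CP}. Jankowski \cite{Ja} extended the results on boxes to inhomogeneous rates, with an additional local limit assumption in the case of ({\bf LSI}).

The second allows arbitrary dependence on $x$, but requires that all increments $c_x(n+1)-c_x(n)$ lie in an interval $[\delta,\Delta]$ with $\delta>0$. On the complete graph, Caputo, Dai Pra and Posta \cite[Theorem 4.2]{CDP} proved that $\alpha\ge2\delta-\Delta$. Hermon and Salez \cite{HS2} obtained $\alpha\ge\delta^2/(2\Delta)$, and Caputo, M\"unch and Salez \cite{CMS} reached $\alpha\ge\delta$. For a general walk $P$, Hermon and Salez \cite{HS1} bounded the spectral gap below by the product of the gap of $P$ and the gap of the mean field process. All three entropy estimates rely on monotonicity. The difficulty of treating rates that are both non--monotone and inhomogeneous is pointed out in \cite[Section 4.3]{CDP}.

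Our main result, Theorem \ref{main}, covers both regimes on every graph. Suppose that there are rates $\tilde c_x$, with increments at least $\delta$, such that the products of $c_x(k)/\tilde c_x(k)$ over consecutive values of $k$ stay between $e^{-B}$ and $e^B$. Then, for every walk $P$ and any number of particles,
\begin{equation}\label{intro}
\alpha\ \ge\ \delta e^{-CB}\,\alpha(P),\qquad \beta\ \ge\ \delta e^{-CB}\,\beta(P),
\end{equation}
where $C$ is universal. The mean field case with $B=0$ gives back the bound of \cite{CMS}. The perturbation argument of Holley and Stroock \cite{HoS} would lose a factor $e^{-B}$ at each site, so \eqref{intro} is a dimension-free form of that argument in the presence of a conservation law. For homogeneous continuous spins, stability of ({\bf LSI}) under single-site perturbations is a theorem of Menz and Otto \cite{MO}.

This hypothesis leads to a characterization, Theorem \ref{char}. Assume only that the increments of the rates are bounded below, as they are for all monotone and all Lipschitz rates. Then a uniform ({\bf MLSI}) on the complete graph holds if and only if a uniform ({\bf PI}) does, and if and only if the hydrodynamic diffusion coefficient is bounded away from zero. We also express this as an explicit condition on the rates.

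Section 2 treats log--concave measures by a maximum principle. Section 3, the core of the paper, deals with their perturbations. Zero range processes are studied in Section 4, and the characterization is proved in Section 5. Throughout, $C$ is a universal constant whose value may change between formulas.

\section{Entropy factorization via a maximum principle}

Let $L\ge2$, $N\ge1$, $\N=\{0,1,\dots\}$ and $\Omega_N:=\{\eta\in\N^L:\sum_x\eta_x=N\}$. We write $e_x$ for the configuration with a single particle at $x$. Two elements of $\Omega_N$ are {\em neighbors} if they have the form $\zeta+e_u$, $\zeta+e_v$ with $\zeta\in\Omega_{N-1}$ and $u\ne v$. A {\em weight} is a positive function on $\N$. The {\em canonical measure} with weights $q_1,\dots,q_L$ is the probability $\pi(\eta)\propto\prod_xq_x(\eta_x)$ on $\Omega_N$.

The function $\phi(a,b):=a\log(a/b)-a+b$ is jointly convex, and $\phi(a,b)\ge(\sqrt a-\sqrt b)^2$. For $f>0$ and a $\sigma$-field $\cF$, the averaged conditional entropy is
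\begin{equation}\label{cond}
H(f|\cF):=\ent_\pi(f)-\ent_\pi(\pi[f|\cF])=\min_F\pi[\phi(f,F)].
\end{equation}
The minimum is over positive $\cF$-measurable $F$, and is attained at $\pi[f|\cF]$. For a set $A$ of sites, put $\pi_Af:=\pi[f|\eta_{A^c}]$ and $H_A(f):=H(f|\eta_{A^c})$. By \eqref{cond}, $H_A(f)$ increases with $A$. For $A=\{x,y\}$ we write $\pi_{xy}$ and $H_{xy}$.

The next lemma examines an optimizer where its logarithm is steepest. This idea comes from M\"unch \cite{Mu} and was developed in \cite{CMS,CS}. We prove the version that we need.

\begin{lemma}\label{max}
Let $\cD(f)=\sum_iw_i\ent_{\nu_i}(f)$, with finitely many probabilities $\nu_i$ on $\Omega_N$ and numbers $w_i\ge0$. Set
\[
r_i(\eta):=\frac{w_i\nu_i(\eta)}{\pi(\eta)},\qquad
Tf(\eta):=\sum_ir_i(\eta)\log\frac{f(\eta)}{\nu_i[f]}.
\]
Suppose that $\kappa>0$ has the following two properties.
\begin{itemize}
\item[(i)] For all neighbors $\eta,\eta'$, one has $\sum_{i:\,\nu_i(\eta')>0}r_i(\eta)\ge\kappa$.
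\item[(ii)] If $f>0$ is not constant and $\eta,\eta'$ maximize $M:=\log(f(\eta)/f(\eta'))$ among all pairs of neighbors, then $Tf(\eta)-Tf(\eta')\ge\kappa M$.
\end{itemize}
Then $\kappa\ent_\pi(f)\le\cD(f)$ for all $f\ge0$.
\end{lemma}

\begin{proof}
Otherwise, for some $\lambda<\kappa$, the minimum of $\cD-\lambda\ent_\pi$ over $\{f\ge0:\pi[f]=1\}$ is a negative number $-s$. Let $f$ attain it. Then $f$ is not constant, and by homogeneity it minimizes $\cD(f)-\lambda\ent_\pi(f)+s\pi[f]$ over all nonnegative functions.

If $f$ vanishes somewhere, there are neighbors with $f(\eta)=0<f(\eta')$. Raising $f(\eta)$ to a small $t>0$ changes the functional by
\[
\pi(\eta)\Big(\sum_{i:\,\nu_i[f]>0}r_i(\eta)-\lambda\Big)\,t\log t+O(t).
\]
This is negative by (i), which is impossible. So $f>0$, and differentiation gives $Tf=\lambda\log f-s$. Now (ii) yields $\lambda M\ge\kappa M$ with $M>0$, a contradiction.
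\end{proof}

The following consequence can also be derived from the general criterion of \cite{CS}.

\begin{corollary}\label{lc}
If all the weights are log--concave, then
\begin{equation}\label{lceq}
\ent_\pi(f)\le\sum_{x<y}H_{xy}(f),\qquad
\sum_x\ent_\pi(\pi[f|\eta_x])\le2\ent_\pi(f).
\end{equation}
\end{corollary}

\begin{proof}
We first recall Efron's monotonicity \cite{Ef}: the canonical measures with $k$ and $k+1$ particles on a nonempty set $A$ can be coupled so that they differ by one added particle. This is obvious if $|A|=1$. Otherwise fix $x\in A$ and let $q$ be the convolution of the other weights in $A$, which is log--concave. With $k$ particles, the occupation $X_k$ of $x$ has law proportional to $q_x(n)q(k-n)$. Comparing likelihood ratios gives $X_k\preceq X_{k+1}\preceq X_k+1$ in the stochastic order. The quantile coupling therefore has $X_{k+1}-X_k\in\{0,1\}$, and the claim follows by induction on $|A|$.

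Let $\mathcal A$ be a family of sets such that each pair of sites is contained in $\kappa$ of them. Apply Lemma \ref{max} to $\cD=\sum_{A\in\mathcal A}H_A$, for which $Tf=\sum_{A\in\mathcal A}\log(f/\pi_Af)$. Let $\eta=\zeta+e_u$ and $\eta'=\zeta+e_v$. If $u,v\in A$, then resampling $A$ from $\eta$ or from $\eta'$ produces the same law. This gives (i), and each such $A$ contributes $M$ to $Tf(\eta)-Tf(\eta')$ in (ii). For any other $A$, the two resampled configurations can be coupled to be neighbors. Hence $\pi_Af(\eta)\le e^M\pi_Af(\eta')$, and the contribution of $A$ is nonnegative. This proves (ii).

For the first inequality take all pairs, with $\kappa=1$. The second is trivial if $L=2$; otherwise take all sets of size $L-1$, with $\kappa=L-2$.
\end{proof}

\section{Perturbations of log--concave weights}

For $K\ge1$, call a weight $q$ {\em $K$--log--concave} if
\begin{equation}\label{Klc}
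q(a)q(d)\le K\,q(b)q(c)\qquad\text{whenever }b,c\in[a,d]\text{ and }a+d=b+c.
\end{equation}
The case $K=1$ is ordinary log--concavity. If $q$ is log--concave and $0\le h\le B$, then $qe^h$ is $e^{2B}$--log--concave. This section is devoted to the following estimate.

\begin{theorem}\label{block}
Let $B\ge0$ and let $\pi$ be a canonical measure with $e^{2B}$--log--concave weights. Let $A$ be a random set containing each site independently with probability $e^{-B}$. Then, for all $f>0$,
\[
\E[H_A(f)]\ge e^{-CB}\ent_\pi(f).
\]
\end{theorem}

We shall prove bounds that are polynomial in $K$ and $L$, and then remove the dependence on $L$ by merging sites into a few groups. Merging is possible because it does not increase $K$.

\subsection{Convolutions}
Part (a) below adapts the composition formula of total positivity \cite{Ka}.

\begin{lemma}\label{conv}
{\rm(a)} The convolution of two $K$--log--concave weights is $K$--log--concave.

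{\rm(b)} If $q$ is $K$--log--concave, there is a log--concave weight $\tilde q$ with $q\le\tilde q\le Kq$ on $\{0,\dots,N\}$.
\end{lemma}

\begin{proof}
(a) Extend weights by zero to the negative integers. In terms of the kernel $X(i,j)=q(j-i)$, condition \eqref{Klc} says that
\[
X(i,j')X(i',j)\le K\,X(i,j)X(i',j')\qquad(i\le i',\ j\le j').
\]
Convolution corresponds to the product of two such kernels $X,Y$. Fix $i\le i'$ and $k\le k'$, and expand
\[
(XY)(i,k')\,(XY)(i',k)\qquad\text{and}\qquad (XY)(i,k)\,(XY)(i',k')
\]
as sums over two intermediate indices $j,j'$. The terms with $j=j'$ agree. For $j<j'$ set
\begin{align*}
U&=X(i,j)X(i',j'),& U'&=X(i,j')X(i',j),\\
V&=Y(j,k)Y(j',k'),& V'&=Y(j,k')Y(j',k).
\end{align*}
The indices $(j,j')$ and $(j',j)$ together contribute $UV'+U'V$ to the first sum and $UV+U'V'$ to the second. It therefore suffices to show that
\[
UV'+U'V\le K(UV+U'V')\qquad\text{for }U'\in[0,KU],\ V'\in[0,KV].
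\]
Both sides are affine in $U'$ and in $V'$. At the four corners the inequality follows from $0\le K$, $K\le K$ and $2K\le K+K^3$.

(b) Let $\log\tilde q$ be the least concave majorant of $\log q$ on $\{0,\dots,N\}$, continued linearly beyond $N$. Let $b$ lie between two consecutive contact points $a,d$, and put $c=a+d-b$. Since $\log\tilde q$ is affine on $[a,d]$,
\[
\tilde q(b)q(c)\le\tilde q(b)\tilde q(c)=q(a)q(d)\le Kq(b)q(c).\qedhere
\]
\end{proof}

\subsection{A Poincar\'e inequality}
We use canonical paths, encoded by a complementary configuration as in \cite{JS}. The paths must conserve the number of particles. They are supplied by the mountain climbing lemma, which was used for a similar purpose in \cite{BRVV}.

\begin{lemma}\label{poinc}
If the weights are $K$--log--concave, then for every $g$
\[
\var_\pi(g)\le16KL^2\sum_{x<y}\pi[(g-\pi_{xy}g)^2].
\]
\end{lemma}

\begin{proof}
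Arrange the sites on an oriented cycle. A {\em label} is a triple $(x,y,t)$ with $x\ne y$ and $t\in\{1,2,3,4\}$. Given $\eta,\eta'\in\Omega_N$, call $\xi\in\Omega_N$ their {\em hybrid} with this label if:
\begin{itemize}
\item $\xi=\eta'$ on the open arc from $x$ to $y$, and $\xi=\eta$ on the open arc from $y$ to $x$;
\item $\xi_z$ lies weakly between $\eta_z$ and $\eta'_z$ for $z=x,y$;
\item the $t$-th of the identities $\xi_x=\eta_x$, $\xi_x=\eta'_x$, $\xi_y=\eta_y$, $\xi_y=\eta'_y$ holds.
\end{itemize}
These conditions fix all coordinates but one, so there is at most one hybrid for each label. Put $\xi'=\eta+\eta'-\xi\in\Omega_N$. At every site except one, $(\xi_z,\xi'_z)$ is the pair $(\eta_z,\eta'_z)$ in an order determined by the label. So for a fixed label the map $(\eta,\eta')\mapsto(\xi,\xi')$ is injective where it is defined, and \eqref{Klc}, used at the exceptional site, gives
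\begin{equation}\label{encode}
\pi(\eta)\pi(\eta')\le K\pi(\xi)\pi(\xi').
\end{equation}
We claim that
\begin{equation}\label{path}
|g(\eta)-g(\eta')|\le\sum_{(x,y,t)}|g(\xi)-\pi_{xy}g(\xi)|,
\end{equation}
where the sum runs over the labels for which the hybrid $\xi$ exists. The lemma follows from this. Indeed, there are at most $4L^2$ labels, eight for each unordered pair of sites, so the Cauchy--Schwarz inequality and \eqref{encode} give
\[
2\var_\pi(g)=\sum_{\eta,\eta'}\pi(\eta)\pi(\eta')(g(\eta)-g(\eta'))^2\le4L^2\cdot8K\sum_{x<y}\pi[(g-\pi_{xy}g)^2].
\]

To prove \eqref{path}, let $d=\eta'-\eta\ne0$. Renumber the sites cyclically so that all partial sums of $d$ are nonnegative. Divide $[0,n]$, where $n=\sum_z|d_z|$, into consecutive closed intervals $I_1,\dots,I_L$ of lengths $|d_1|,\dots,|d_L|$. Let $W$ be the continuous function with $W(0)=0$ and slope $\operatorname{sign}(d_z)$ on $I_z$. Then $W\ge0$ and $W(n)=0$.

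Consider the graph whose vertices are the integer pairs $0\le a\le b\le n$ with $W(a)=W(b)$, two vertices being adjacent if both coordinates differ by exactly one. Let $U_a$ and $D_a$ be the numbers of points $a\pm1\in[0,n]$ at which $W$ is larger, respectively smaller, than $W(a)$. A vertex with $a<b$ has $b-a\ge2$, and its degree is $U_aU_b+D_aD_b$. For $0<a<n$ we have $U_a+D_a=2$, with $U_a=2$ if $W(a)=0$. Hence all these degrees are even, except that $(0,n)$ has degree one. The component of $(0,n)$ must contain a second vertex of odd degree, so it meets the diagonal $a=b$. Take a simple path from $(0,n)$, stopped at its first visit to the diagonal.

To a vertex $(a,b)$ associate the configuration
\[
\xi_z=\eta_z+\operatorname{sign}(d_z)\cdot\operatorname{length}([a,b]\cap I_z).
\]
It belongs to $\Omega_N$ because $W(a)=W(b)$. It equals $\eta'$ at $(0,n)$ and $\eta$ on the diagonal.

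Along an edge of our path, $a$ and $b$ cross distinct unit intervals with the same image under $W$. Since $W$ is strictly monotone on each $I_z$, these lie in intervals $I_x$, $I_y$ with $x<y$. The edge thus belongs to the straight segment
\[
\Sigma_{xy}=\{(a,b)\in I_x\times I_y:W(a)=W(b)\}.
\]
The inner vertices of $\Sigma_{xy}$ lie in the open rectangle. They have degree two and are not endpoints of the path. So the path is a concatenation of whole segments $\Sigma_{xy}$, each used at most once. The two ends of such a segment lie on the boundary of $I_x\times I_y$, and give two distinct hybrids with labels of the form $(x,y,\cdot)$. These hybrids agree outside $\{x,y\}$, so $\pi_{xy}g$ takes the same value on both. The triangle inequality now gives \eqref{path}.
\end{proof}

\subsection{From variance to entropy}
We next transfer \eqref{lceq} to $K$--log--concave weights. In part (a), the change of measure produces an additive error which Lemma \ref{poinc} absorbs, in the spirit of Rothaus \cite{Ro}.

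\begin{lemma}\label{poly}
Let the weights be $K$--log--concave, and let $f>0$.

{\rm(a)} $\ent_\pi(f)\le CK^2L^5\sum_{x<y}H_{xy}(f)$.

{\rm(b)} If $K^L\le e^2$, then $\sum_x\ent_\pi(\pi[f|\eta_x])\le C\ent_\pi(f)$.
\end{lemma}

\begin{proof}
Assume $\pi[f]=1$. By Lemma \ref{conv}(b) there is a canonical measure $\tilde\pi$ with log--concave weights such that $|\log(\pi/\tilde\pi)|\le R:=L\log K$. For any function $u$ and any atom $Q$ of a $\sigma$-field,
\begin{equation}\label{atom}
\tilde\pi\Big[\frac{\pi}{\tilde\pi}\,u\,\Big|\,Q\Big]=\frac{\pi(Q)}{\tilde\pi(Q)}\,\pi[u|Q],
\qquad e^{-R}\le\frac{\pi(Q)}{\tilde\pi(Q)}\le e^R .
\end{equation}

(a) Let $\psi(t)=t\log(1+t)$. For $t\ge0$ we have $|\phi(1+t,1)-\psi(t)|\le t$, and
\begin{equation}\label{elem}
(t-4)_++\big|\phi(t,1)-\psi((t-4)_+)\big|\le C(\sqrt t-1)^2 .
\end{equation}
Indeed, the left side of \eqref{elem} is continuous, is $O((t-1)^2)$ near $1$ and is $O(t)$ at infinity. Put
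\[
u=(f-4)_+,\qquad v=\pi[(\sqrt f-1)^2],\qquad
J(\cF)=\pi\big[\psi(\pi[u|\cF])\big]=\pi\big[u\log(1+\pi[u|\cF])\big].
\]
Then $\pi[u]\le\min(1,Cv)$. The functions $(t-4)_+$ and $(\sqrt t-1)^2$ are convex, and $\psi$ is increasing. So \eqref{elem} and Jensen's inequality give
\begin{equation}\label{J1}
\ent_\pi(\pi[f|\cF])\le J(\cF)+Cv,\qquad \pi[\psi(u)]\le\ent_\pi(f)+Cv .
\end{equation}

Now let $g=1+u\pi/\tilde\pi$ and $t=\tilde\pi[g|\cF]-1$. We have
\[
\ent_{\tilde\pi}(1+t)=\tilde\pi[\phi(1+t,1)]-\phi(1+\pi[u],1),\qquad
\tilde\pi[\psi(t)]=\pi[u\log(1+t)].
\]
By \eqref{atom}, the last quantity is within $R\pi[u]$ of $J(\cF)$. Since $\tilde\pi[t]=\pi[u]$ and $0\le\phi(1+\pi[u],1)\le\pi[u]$, we obtain
\begin{equation}\label{J2}
\big|\ent_{\tilde\pi}(\tilde\pi[g|\cF])-J(\cF)\big|\le(R+2)\pi[u]\le C(1+R)v .
\end{equation}
This holds for every $\cF$, including the full $\sigma$-field, for which $J(\cF)=\pi[\psi(u)]$.

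With $n=\binom L2$, the first inequality in \eqref{lceq} for $\tilde\pi$ reads
\[
\sum_{x<y}\ent_{\tilde\pi}(\tilde\pi_{xy}g)\le(n-1)\ent_{\tilde\pi}(g).
\]
By \eqref{J1} and \eqref{J2}, the same inequality holds for $\pi$ and $f$ up to an error $Cn(1+R)v$. That is,
\[
\ent_\pi(f)\le\sum_{x<y}H_{xy}(f)+CKL^3v .
\]
Finally, $v=2(1-\pi[\sqrt f])\le2\var_\pi(\sqrt f)$, and
\[
\pi\big[(\sqrt f-\pi_{xy}\sqrt f)^2\big]\le\pi\big[(\sqrt f-\sqrt{\pi_{xy}f})^2\big]\le H_{xy}(f).
\]
So Lemma \ref{poinc} gives $v\le32KL^2\sum_{x<y}H_{xy}(f)$, and (a) follows.

(b) Here $R\le2$. The function $g=1+e^{-2}(f-1)\pi/\tilde\pi$ is a probability density for $\tilde\pi$. By \eqref{atom}, $\tilde\pi[g|\cF]-1=s(\pi[f|\cF]-1)$, where $s$ takes values in $[e^{-4},1]$. The formula $\phi(1+t,1)=t^2\int_0^1\frac{1-r}{1+rt}\,dr$ shows that
\[
\tfrac12s^2\phi(1+t,1)\le\phi(1+st,1)\le\phi(1+t,1)\qquad(t\ge-1,\ 0\le s\le1).
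\]
Hence $\ent_{\tilde\pi}(\tilde\pi[g|\cF])$ and $\ent_\pi(\pi[f|\cF])$ agree up to universal factors, for every $\cF$. Now apply the second inequality in \eqref{lceq} to $\tilde\pi$ and $g$.
\end{proof}

\subsection{Proof of Theorem \ref{block}}
The case $B=0$ is trivial, so let $B>0$ and $K=e^{2B}$. Partition the sites into $m\ge2$ sets $V_1,\dots,V_m$, some of which may be empty. Let $S_i$ be the number of particles in $V_i$, let $S=(S_i)$, and put $\bar f=\pi[f|S]$. Given $S$, the configurations $\eta_{V_i}$ are independent, and the law of $\eta_{V_i}$ depends only on $S_i$.

Once the empty sets are discarded, the law of $S$ is a canonical measure on at most $m$ sites. Its weights are convolutions of the original ones, so they are $K$--log--concave by Lemma \ref{conv}(a). Thus Lemma \ref{poly} applies to $\bar f$, with $m$ in place of $L$. (If only one set is nonempty, $\bar f$ is constant.) We claim that consequently
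\begin{gather}
\ent_\pi(f)\le CK^2m^5\sum_{i<j}H_{V_i\cup V_j}(f),\label{ca}\\
\sum_i\ent_\pi(\pi[f|\eta_{V_i}])\le C\ent_\pi(f)\qquad\text{if }K^m\le e^2.\label{cb}
\end{gather}

For \eqref{ca}, write $\ent_\pi(f)=\ent_\pi(\bar f)+H(f|S)$. Tensorization of entropy gives
\[
H(f|S)\le\sum_iH_{V_i}(f)\le2\sum_{i<j}H_{V_i\cup V_j}(f).
\]
If $F=\pi_{V_i\cup V_j}f$, then $\pi[F|S]$ depends only on $(S_k)_{k\ne i,j}$. By \eqref{cond} and convexity of $\phi$,
\[
H\big(\bar f\,\big|\,(S_k)_{k\ne i,j}\big)\le\pi\big[\phi(\bar f,\pi[F|S])\big]\le\pi[\phi(f,F)]=H_{V_i\cup V_j}(f).
\]
So Lemma \ref{poly}(a) bounds $\ent_\pi(\bar f)$ as required.

For \eqref{cb}, note that $\pi[\bar f|\eta_{V_i}]=\pi[\bar f|S_i]=\pi[f|S_i]$. By convexity again,
\begin{align*}
\ent_\pi(\pi[f|\eta_{V_i}])
&=\ent_\pi(\pi[\bar f|S_i])+\pi\big[\phi(\pi[f|\eta_{V_i}],\pi[\bar f|\eta_{V_i}])\big]\\
&\le\ent_\pi(\pi[\bar f|S_i])+\pi\big[\phi(\pi[f|\eta_{V_i},S],\bar f)\big].
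\end{align*}
The first terms sum to at most $C\ent_\pi(\bar f)$, by Lemma \ref{poly}(b). The second terms sum to at most $H(f|S)$, by subadditivity of entropy for the product measures $\pi[\,\cdot\,|S]$. This proves \eqref{cb}.

Now assign the sites to $V_1,\dots,V_m$ independently and uniformly. Take first $m=\lceil2e^B\rceil$. Each $V_i\cup V_j$ has density $2/m\le e^{-B}$, so it is stochastically contained in $A$. Averaging \eqref{ca} gives
\[
\E[H_A(f)]\ge C_1^{-1}e^{-11B}\ent_\pi(f).
\]
If $B\le1/2$ we may also take $m=\lfloor1/B\rfloor$. Then $K^m\le e^2$, and $V_1^c$ has density $1-1/m\le e^{-B}$. Averaging \eqref{cb} gives
\[
\E[H_A(f)]\ge\E[H_{V_1^c}(f)]\ge(1-C_2B)\ent_\pi(f).
\]
Here $C_1,C_2\ge1$ are universal. The theorem follows from the second bound when $B\le1/(2C_2)$, and from the first otherwise. \qed

\section{Zero range processes}

Let $P(x,y)$ be the jump rates of an irreducible random walk on $\{1,\dots,L\}$, not necessarily reversible. Denote its invariant probability by $\nu$, its Dirichlet form by $\cE_P$ and its constants by $\alpha(P)$, $\beta(P)$. A {\em rate function} is a map $c:\N\to[0,\infty)$ that vanishes exactly at $0$. Given rate functions $c_1,\dots,c_L$, the zero range process on $\Omega_N$ has generator
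\[
\cL f(\eta)=\sum_{x,y}c_x(\eta_x)P(x,y)\,[f(\eta-e_x+e_y)-f(\eta)].
\]
The complete graph is the case $P\equiv1/L$. Set $p_x(n):=\prod_{k=1}^nc_x(k)^{-1}$, and let $\pi$ be the canonical measure
\[
\pi(\eta)=\frac1{Z_N}\prod_x\nu_x^{\eta_x}p_x(\eta_x).
\]
For $\zeta\in\Omega_{N-1}$ define $w(\zeta)$ by the same formula, with the same $Z_N$, and put $f_\zeta(x):=f(\zeta+e_x)$. Then
\begin{equation}\label{w}
\pi(\zeta+e_x)\,c_x(\zeta_x+1)=w(\zeta)\,\nu_x .
\end{equation}
As observed in \cite{HS1}, this change of variables gives
\begin{equation}\label{dir}
\cE(f,g)=\sum_\zeta w(\zeta)\,\cE_P(f_\zeta,g_\zeta).
\end{equation}
Taking $f=1$ shows that $\pi$ is invariant. We consider the {\em entropy factorization} ({\bf EF})
\begin{equation}\label{EF}
\kappa\ent_\pi(f)\le\sum_\zeta w(\zeta)\ent_\nu(f_\zeta),\qquad f>0.
\end{equation}
By \eqref{dir}, it implies $\alpha\ge\kappa\alpha(P)$ and $\beta\ge\kappa\beta(P)$. Since $\ent_\nu(g)=\min_{t>0}\nu[\phi(g,t)]$, identity \eqref{w} shows that \eqref{EF} is equivalent to
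\begin{equation}\label{EF2}
\kappa\ent_\pi(f)\le\pi\Big[\sum_xc_x(\eta_x)\,\phi\big(f(\eta),F(\eta-e_x)\big)\Big]
\end{equation}
for all $f>0$ on $\Omega_N$ and all $F>0$ on $\Omega_{N-1}$.

\begin{lemma}\label{mono}
If $c_x(n+1)-c_x(n)\ge\delta>0$ for all $x$ and $n$, then {\rm({\bf EF})} holds with $\kappa=\delta$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{max} to the right side of \eqref{EF}. By \eqref{w}, property (i) holds, and
\[
Tf(\eta)=\sum_xc_x(\eta_x)\log\frac{f(\eta)}{\nu[f_{\eta-e_x}]}.
\]
Let $\eta=\zeta+e_u$, $\eta'=\zeta+e_v$ and $M$ be as in (ii), and put $a_x=c_x(\zeta_x+1)-c_x(\zeta_x)$. Then
\[
Tf(\eta)-Tf(\eta')=\sum_{x:\,\zeta_x>0}c_x(\zeta_x)\Big(M-\log\frac{\nu[f_{\eta-e_x}]}{\nu[f_{\eta'-e_x}]}\Big)
+a_u\log\frac{f(\eta)}{\nu[f_\zeta]}+a_v\log\frac{\nu[f_\zeta]}{f(\eta')}.
\]
The sum is nonnegative, because $f_{\eta-e_x}\le e^Mf_{\eta'-e_x}$ pointwise. By maximality of $M$, the numbers $f(\eta)$ and $f(\eta')$ are the largest and smallest values of $f_\zeta$. So the last two logarithms are nonnegative. They add up to $M$, and $a_u,a_v\ge\delta$, which proves (ii).
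\end{proof}

We now replace monotonicity by the following hypothesis.
\begin{itemize}
\item[({\bf A1})] There exist $\delta>0$, $B\ge0$ and rate functions $\tilde c_x$ such that, for all $x$ and all $0\le n<m$,
\[
\tilde c_x(n+1)-\tilde c_x(n)\ge\delta,\qquad
e^{-B}\le\prod_{k=n+1}^m\frac{c_x(k)}{\tilde c_x(k)}\le e^B .
\]
\end{itemize}

\begin{theorem}\label{main}
There is a universal constant $C$ such that, under {\rm({\bf A1})}, inequality {\rm({\bf EF})} holds with $\kappa=\delta e^{-CB}$ for all $L$, $N$ and $\nu$. Consequently, for every $P$,
\[
\alpha\ge\delta e^{-CB}\alpha(P),\qquad\beta\ge\delta e^{-CB}\beta(P).
\]
On the complete graph, $\alpha\ge\delta e^{-CB}$.
\end{theorem}

The proof conditions on a random part of the configuration, a device familiar from \cite{CLV,CE}. Here the part is chosen so that the remaining sites are exactly unperturbed.

\begin{proof}
Define $\tilde p_x$ from $\tilde c_x$. By ({\bf A1}), $p_x$ is a constant multiple of $\tilde p_xe^{h_x}$, with $0\le h_x\le B$. In particular the weights of $\pi$ are $e^{2B}$--log--concave, and for $n\ge1$
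\begin{equation}\label{rates}
c_x(n)=\tilde c_x(n)e^{h_x(n-1)-h_x(n)}\ge\tilde c_x(n)e^{-h_x(n)} .
\end{equation}
Let $\eta$ have law $\pi$, and let $U=(U_x)$ be independent uniform variables on $[0,1]$, independent of $\eta$. Set
\[
A=\{x:U_x\le e^{-B}\},\qquad G=\{x:U_x\le e^{-h_x(\eta_x)}\},\qquad Y=(G,\eta_{G^c}).
\]
Since $A\subset G$, the variable $Y$ is a function of $(U,\eta_{A^c})$. Conditioning on $U$, and using \eqref{cond} and Theorem \ref{block}, we get
\begin{equation}\label{m1}
\E\big[\phi(f,\E[f|Y])\big]\ge\E[H_A(f)]\ge e^{-CB}\ent_\pi(f).
\end{equation}

The probability of a pair $(\eta,G)$ equals $\prod_{x\in G}\nu_x^{\eta_x}\tilde p_x(\eta_x)$ times a function of $Y$. So, given $Y$, the law of $\eta_G$ is the canonical measure associated with the rates $\tilde c_x$ and the probability $\nu(\,\cdot\,|G)$. Apply Lemma \ref{mono} to it in the form \eqref{EF2}; that inequality is trivial if $G$ has at most one site or contains no particle. After averaging over $Y$ we find, for every $F>0$ on $\Omega_{N-1}$,
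\begin{align*}
\delta\,\E\big[\phi(f,\E[f|Y])\big]
&\le\E\Big[\sum_{x\in G}\tilde c_x(\eta_x)\,\phi\big(f(\eta),F(\eta-e_x)\big)\Big]\\
&=\pi\Big[\sum_xe^{-h_x(\eta_x)}\tilde c_x(\eta_x)\,\phi\big(f(\eta),F(\eta-e_x)\big)\Big].
\end{align*}
Together with \eqref{rates} and \eqref{m1}, this proves \eqref{EF2}. On the complete graph, Jensen's inequality gives $\cE_P(g,\log g)\ge\ent_\nu(g)$, so that $\alpha(P)\ge1$.
\end{proof}

\subsection{Sharpness}
If $c_x(n)=\delta n$, then $B=0$ and the particles are independent. Test functions of the form $\prod_xg(x)^{\eta_x}$ show that $\alpha\le\delta\alpha(P)$ and $\beta\le\delta\beta(P)$. Thus both bounds in \eqref{intro} are equalities, for every $P$ and $N$. If we lower $c_x(1)$ to $\delta e^{-B}$ and take $N=1$, then ({\bf A1}) holds and both constants are multiplied by $e^{-B}$. So the loss must be exponential in $B$. We have not determined the best value of $C$.

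\subsection{An explicit condition on the rates}
The next hypothesis asks for growth only on the scale $\sqrt{c_x}$.
\begin{itemize}
\item[({\bf A2})] There exist $\delta>0$ and $\theta\ge0$ such that, for all $x$ and all $0\le n\le m$,
\[
c_x(m)\ge\delta m,\qquad c_x(m)-c_x(n)\ge\delta(m-n)-\theta\sqrt{\delta c_x(m)} .
\]
\end{itemize}

\begin{proposition}\label{explicit}
Condition {\rm({\bf A2})} implies {\rm({\bf A1})} with constants $\delta/2$ and $B=8\theta^2$. Hence it implies {\rm({\bf EF})} with $\kappa=\frac\delta2e^{-C\theta^2}$.
\end{proposition}

\begin{proof}
We drop the index $x$ and rescale so that $\delta=1$. Set $\tilde c(0)=h(0)=0$ and
\[
\tilde c(n+1)=\max\big\{\tilde c(n)+\tfrac12,\ c(n+1)e^{-h(n)}\big\},\qquad
h(n+1)=h(n)+\log\frac{\tilde c(n+1)}{c(n+1)} .
\]
The increments of $\tilde c$ are at least $1/2$, and $h\ge0$. It remains to show that $h\le8\theta^2$.

If $h(k)>0$ then $\tilde c(k)=\tilde c(k-1)+\frac12$, while if $h(k)=0$ then $\tilde c(k)\le c(k)$. Given $n$, let $a\le n$ be the last zero of $h$, and put $y=c(a)$, $y_j=c(a+j)$. Then
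\[
h(n)\le\sum_{j=1}^{n-a}\log\frac{y+j/2}{y_j},
\qquad\text{and, by ({\bf A2}),}\qquad y+j\le y_j+\theta\sqrt{y_j} .
\]
The $j$-th term is thus at most $\theta/\sqrt{y_j}$. It can be positive only if $j/2<\theta\sqrt{y_j}\le\theta\sqrt{y+j/2}$, which forces $j<4\theta\max(\theta,\sqrt y)$.

If $\sqrt y\le\theta$, we use $y_j\ge j$ to get $h(n)\le\sum_{1\le j<4\theta^2}\theta/\sqrt j\le4\theta^2$. If $\sqrt y>\theta$, we use $\sqrt{y_j}\ge\sqrt y-\theta/2\ge\sqrt y/2$ to get $h(n)\le8\theta^2$.
\end{proof}

Let us check that ({\bf A2}) contains the classical hypotheses. Suppose that, for all $x$ and $n\ge0$,
\begin{equation}\label{onesided}
c_x(n+1)-c_x(n)\ge-\ell,\qquad c_x(n+n_0)-c_x(n)\ge a,\qquad c_x(n+1)\ge a,
\end{equation}
with $a>0$ and $\ell\ge0$. Then $c_x(m)\ge am/n_0$, and $c_x(m)-c_x(n)\ge a(m-n)/n_0-a-\ell n_0$ for $m\ge n$. So ({\bf A2}) holds with $\delta=a/n_0$ and $\theta=(a+\ell n_0)/\delta$. This covers \eqref{classical} whenever the nonzero rates are uniformly bounded away from zero. The latter requirement is automatic in the homogeneous case, and the proof of Theorem \ref{char} shows that it is necessary.

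Condition ({\bf A2}) also admits rates outside both regimes of the introduction. For instance, $c(n)=\lceil\sqrt n\,\rceil^2$ is constant on arbitrarily long intervals, and $c(n)=n+3\sqrt n\,(1+\sin\sqrt n)$ decreases on arbitrarily long intervals.

\subsection{Convex decay of entropy}
For the complete graph, and increments in $[\delta,\Delta]$ with $\Delta<2\delta$, Theorem 4.2 of \cite{CDP} gives more than ({\bf MLSI}). It states that, with $k=2\delta-\Delta$,
\begin{equation}\label{convex}
\pi[\cL f\,\cL\log f]+\pi\big[(\cL f)^2/f\big]\ge k\,\cE(f,\log f),\qquad f>0,
\end{equation}
so that the entropy is convex in time. Convexity fails when $\Delta/\delta$ is large \cite[Section 4.2]{CDP}, and therefore cannot be part of Theorem \ref{main}. Still, \eqref{w} lets us extend its range, with no claim of optimality.

\begin{proposition}
On the complete graph, if all increments lie in $[\delta,\Delta]$ and $\Delta<4\delta$, then \eqref{convex} holds with $k=\min\{\delta,4\delta-\Delta\}$.
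\end{proposition}

\begin{proof}
We use the Bochner inequality of \cite{CDP} (Corollary 2.4 and the first identity in the proof of Lemma 4.1 there). Rewritten by means of \eqref{w}, it says that the left side of \eqref{convex} is at least $\sum_\zeta w(\zeta)\nu[a_\zeta Q(f_\zeta)]$, where $a_\zeta(x)=c_x(\zeta_x+1)-c_x(\zeta_x)$ and
\[
Q(g)=(g-\nu[g])(\log g-\nu[\log g])+(g-\nu[g])^2/g .
\]
By \eqref{dir} and homogeneity, it suffices to prove $\nu[aQ(g)]\ge kJ$ whenever $\delta\le a\le\Delta$ and $\nu[g]=1$, where $J=\nu[(g-1)\log g]$.

Put $s=-\nu[\log g]$, $\chi=\nu[(g-1)^2/g]$ and $\tau=\nu[(1-g)_+]$. Then $\nu[Q(g)]=J+\chi$ and $Q(g)\ge-s(1-g)_+$. Jensen's inequality gives $0\le s\le J$ and $s\le\log(1+\chi)\le\sqrt\chi$. Also $\tau\le1$ and $\tau=\frac12\nu[|g-1|]\le\frac12\sqrt\chi$. Thus $s\tau\le\min(J,\chi/2)$, and
\[
\nu[aQ(g)]\ge\delta(J+\chi)-(\Delta-\delta)s\tau\ge\big(\delta-(\Delta-3\delta)_+\big)J=kJ .\qedhere
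\]
\end{proof}

\section{A necessary and sufficient condition}

For a rate function $c$, let $p(n)=\prod_{k=1}^nc(k)^{-1}$, and let $z_*$ be the radius of convergence of $Z(z)=\sum_np(n)z^n$. For $0<z<z_*$, let $\rho(z)$ and $\sigma^2(z)=z\rho'(z)$ be the mean and variance of $\mu_z(n):=p(n)z^n/Z(z)$. The hydrodynamic diffusion coefficient is $dz/d\rho=z/\sigma^2(z)$. Define
\[
D(c):=\inf_{z>0}\frac z{\sigma^2(z)}\quad\text{if }z_*=\infty,\qquad D(c):=0\quad\text{if }z_*<\infty .
\]

Let $\cC$ be a nonempty family of rate functions, possibly a single one, and put $D=\inf_{c\in\cC}D(c)$. We compare $D$ with three constants, each an infimum over all $L\ge2$ and $N\ge1$:
\begin{itemize}
\item $\kappa_*$ is the best constant in ({\bf EF}) for all $\nu$ and all $c_1,\dots,c_L\in\cC$;
\item $\alpha_*$ is the best constant in ({\bf MLSI}) on the complete graph for all $c_1,\dots,c_L\in\cC$;
\item $\gamma_*$ is the best constant in ({\bf PI}) on the complete graph for $c_1=\dots=c_L\in\cC$.
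\end{itemize}
The only hypothesis is the following.
\begin{itemize}
\item[({\bf A3})] There exists $\ell\ge0$ such that $c(n+1)-c(n)\ge-\ell$ for all $c\in\cC$ and $n\ge0$.
\end{itemize}

\begin{theorem}\label{char}
Assume {\rm({\bf A3})}. Then $\kappa_*$, $\alpha_*$, $\gamma_*$ and $D$ are either all zero or all positive. They are positive if and only if all members of $\cC$ satisfy {\rm({\bf A2})} with common constants. In that case
\[
\varepsilon D\le\kappa_*\le\alpha_*\le2\gamma_*\le2D,
\]
where $\varepsilon>0$ depends only on $\ell/D$. In particular, for nondecreasing rates the four quantities agree up to universal factors.
\end{theorem}

\begin{proof}
We already know that $\kappa_*\le\alpha_*\le2\gamma_*$, and that ({\bf A2}) implies $\kappa_*>0$. In view of Proposition \ref{explicit}, two facts remain to be shown. The first is that $\gamma_*\le D$. The second is that, when $D>0$, the rates $c/D$ satisfy ({\bf A2}) with constants depending only on $\ell/D$.

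\smallskip
{\em Step 1: $\gamma_*\le D$.} Suppose $\gamma_*>0$ and fix $c\in\cC$. Take $L=2$ and test ({\bf PI}) on the indicator of $\{\eta_1=N\}$, an event of probability at most $1/2$. This gives $c(N)\ge\gamma_*$ for every $N\ge1$, so $z_*>0$.

Fix $0<z<z_*$ and let $L\to\infty$ with $N=\lfloor\rho(z)L\rfloor$. By the local central limit theorem, the law of $\eta_1$ converges to $\mu_z$. By \eqref{w} and \eqref{dir}, the Dirichlet form of a function $g(\eta_1)$ is $(1-\frac1L)\pi[c(\eta_1)(g(\eta_1)-g(\eta_1-1))^2]$. Hence, for every eventually constant $g$,
\begin{equation}\label{one}
\gamma_*\var_{\mu_z}(g)\le z\sum_n\mu_z(n)(g(n+1)-g(n))^2 .
\end{equation}
Taking $g(n)=n\wedge k$ and letting $k\to\infty$ gives $\gamma_*\sigma^2(z)\le z$.

We must still exclude $z_*<\infty$. In that case choose $t>1$ with $z_*(t-1)^2\le\gamma_*/2$, and let $z=z_*t^{-3/2}$. For $g(n)=t^{n\wedge k}$, inequality \eqref{one} gives $\mu_z[g^2]\le2\mu_z[g]^2$. As $k\to\infty$ we obtain $Z(zt^2)Z(z)\le2Z(zt)^2<\infty$, which contradicts $zt^2>z_*$.

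\smallskip
{\em Step 2: $D>0$ implies {\rm({\bf A2})}.} Divide the rates and $\ell$ by $D$, and then replace $\ell$ by $\max(\ell,1)$. Fix $c\in\cC$. We now have $\sigma^2(z)\le z$ for all $z>0$, and hence
\[
\rho'(z)\le1,\qquad\rho(z)\le z,\qquad Z(z)\le e^z .
\]

We claim that, for $z\ge1$, the window $W_z=\{n\in\N:|n-\rho(z)|\le7\sqrt z\}$ contains a point where $c\ge z$ and a point where $c\le z$. By Chebyshev's inequality, the interval $I=\{n\in\N:|n-\rho(z)|\le2\sqrt z\}$ has $\mu_z(I)\ge3/4$. Its cardinality is $|I|\le5\sqrt z$. Recall that $\mu_z(n)/\mu_z(n-1)=z/c(n)$. If $c<z$ on $W_z$, then $\mu_z$ increases on $W_z$, and the disjoint translate $I+|I|\subset W_z$ also has mass at least $3/4$. This is absurd. If $c>z$ on $W_z$, then $0\notin W_z$, so $I-|I|\subset W_z$ and the same contradiction arises. The claim follows.

Let $m\ge m_0:=8(28\ell)^2$. By continuity there is $z\ge1$ with $m=\rho(z)+7\sqrt z$. Then $m\le8z$, so $\sqrt z\ge28\ell$. The claim and ({\bf A3}) give
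\begin{equation}\label{low}
c(m)\ge z-14\ell\sqrt z\ge z/2\ge m/16 .
\end{equation}
We show next that, for $0\le n\le m$,
\begin{equation}\label{incr}
c(m)-c(n)\ge m-n-42\ell\sqrt z\ge m-n-60\ell\sqrt{c(m)} .
\end{equation}
The second inequality follows from \eqref{low}. If $m-n\le14\sqrt z$, the first follows directly from ({\bf A3}). Otherwise $n<\rho(z)-7\sqrt z$. Since $\rho(1)-7<0$, there is then $y\in(1,z)$ with $n=\rho(y)-7\sqrt y$. The claim for $W_y$ and ({\bf A3}) give $c(n)\le y+14\ell\sqrt y$. Moreover,
\[
z-y\ge\rho(z)-\rho(y)\ge m-n-14\sqrt z .
\]
These two estimates and \eqref{low} prove \eqref{incr}.

Finally let $1\le m<m_0$. From $p(m)m^m\le Z(m)\le e^m$ we get $c(1)\cdots c(m)\ge(m/e)^m$. If $c(m)\le\ell$, then ({\bf A3}) gives $c(j)\le\ell m$ for $1\le j<m$, whence $c(m)\ge(e\ell)^{-m}$. So in all cases $c(m)\ge\varepsilon_0:=(e\ell)^{-m_0}$. Therefore $c(m)\ge(\varepsilon_0/m_0)m$ and, for $n\le m$,
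\[
c(m)-c(n)\ge m-n-2\ell m_0\ge m-n-2\ell m_0\sqrt{c(m)/\varepsilon_0} .
\]
Together with \eqref{low} and \eqref{incr}, this is ({\bf A2}) with constants depending only on $\ell$.
\end{proof}

We end by returning to the results quoted in the introduction. On the complete graph, Theorem \ref{main} contains the entropy decay estimates of \cite{CDP,HS2} and the mean field bound of \cite{CMS}. Through \eqref{onesided}, it also removes homogeneity and the upper Lipschitz bound from the main theorem of \cite{CP}. For the nearest neighbor walk on a box of side $r$ in $\mathbb Z^d$, the constant $\beta(P)$ is of order $r^{-2}$ \cite{DSC}. We thus obtain the diffusive ({\bf LSI}) of \cite{DP,Ja} under ({\bf A2}) alone, without the local limit assumption of \cite{Ja}. By Theorem \ref{char}, condition ({\bf A2}) cannot be weakened within the class ({\bf A3}). For rates with unbounded downward jumps, ({\bf A1}) remains sufficient, but we do not have a characterization.

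\end{document}
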